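\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CT}{\textnormal{\textsc{2pCT}}}
\newcommand{\same}{\textnormal{\textsc{same}}}
\newcommand{\far}{\textnormal{\textsc{far}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}

\title{Two Party Closeness Testing:\\ Short Proofs for Communication and Security}
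\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice and Bob hold $t$ samples each, from distributions $a$ and $b$ over
$[n]$, and must decide whether $a=b$ or $\|a-b\|_1\ge\eps$. Andoni, Malkin
and Nosatzki showed that for constant $\eps$ this takes
$\tilde\Theta(n^2/t^2)$ bits of communication, and that a secure protocol
attains the bound. We give a short, elementary proof of each part of their
result.
\begin{itemize}
\item \textbf{Communication}: it suffices to sketch the \emph{square roots}
of the sample counts. The distributions need not be split.
\item \textbf{Lower bounds}: one exact identity reduces the detection of
correlation between random signs to closeness testing, and a second-moment
computation shows that such detection is hard. We obtain
$\Omega(n^2/(t^2\eps^4))$, which has no logarithmic loss and includes the
dependence on $\eps$.
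\item \textbf{Security}: the same protocol is secure once its short seeds
are secret-shared. The original assumption on pseudorandom generators is
not needed.
\end{itemize}
\end{abstract}

\section{Introduction}

Closeness testing asks whether two unknown distributions $a,b$ over $[n]$
are equal or $\eps$-far in $\ell_1$ distance \cite{BFRSW00}. A tester that
sees all the data needs $\Theta(t_0)$ samples \cite{CDVV14}, where
\[
t_0=\max\left(n^{2/3}\eps^{-4/3},\ \sqrt n\,\eps^{-2}\right).
\]
Andoni, Malkin and Nosatzki \cite{AMN19} introduced the two-party version
$\CT_{n,t,\eps}$. Here Alice has $t$ samples from $a$, Bob independently has
$t$ samples from $b$, and they must answer correctly with probability $2/3$.
Their paper settles two questions about this problem.
\begin{itemize}
\item How fast does the \emph{communication} fall as $t$ grows beyond $t_0$?
\item Can this rate be achieved \emph{securely}, so that only the answer is
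revealed?
\end{itemize}
The communication falls quadratically in $t$, and security costs little.
The proofs in \cite{AMN19} need a separate construction for each of the
protocol, the lower bound and the secure protocol. Here one statistic serves
both protocols, and the lower bound is proved from first principles.

\subsection{Our Contributions}

We reprove the trade-off of \cite{AMN19} for closeness testing, in both
directions and with security. We do not treat their separate results on
independence testing.

\begin{theorem*}[Closeness, secure; see Theorem~\ref{thm:secure}]
For a security parameter $k$ and $t\ge Ck\,t_0$, assuming oblivious
transfer (OT) with polylogarithmic communication, $\CT_{n,t,\eps}$ has a
secure distribution testing protocol with communication
$\tilde O_k\big(\frac{n^2}{t^2\eps^4}+1\big)$.
\end{theorem*}

The original statement also assumes a pseudorandom generator (PRG) of
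superpolynomial stretch. Without the security requirement, our protocol is
unconditional and Alice sends a single message (Theorem~\ref{thm:upper}).

\begin{theorem*}[Closeness lower bound; see Theorem~\ref{thm:lower}]
For $t\le cn$ and $\eps\le 1/2$, every two-way protocol for
$\CT_{n,t,\eps}$ communicates $\Omega\big(\frac{n^2}{t^2\eps^4}\big)$ bits.
\end{theorem*}

Here $C,c>0$ are universal constants. The original bound is
$\tilde\Omega(n^2/t^2)$, for $\eps=1/2$ and $t\le n/\polylog n$.

Our proofs quote no distribution tester and no communication lower bound.
They use textbook inequalities, four-wise independent signs and, for
security, generic two-party computation.

\subsection{Related work}

\paragraph{Two-party testing.}
The protocol of \cite{AMN19} splits heavy letters as in \cite{DK16},
compares the norms of the split distributions, and sketches the $\ell_2$
tester of \cite{CDVV14}. Its secure version adds capped vectors, correction
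tables and the pseudorandom rotation of \cite{IW06}. The lower bound derives
an exact variant of Gap-Hamming from Sherstov's corruption bound
\cite{She12}, and embeds it into samples using a multivariate Poisson
approximation. The quantum bounds of \cite{BCLMS20} build on the same tester
and embedding. Other models with limited communication or memory are studied
in \cite{DGKR19}.

\paragraph{Distribution testing.}
The square root is the classical variance-stabilizing transform for counts
\cite{Ans48}. Using two independent sample blocks to remove the bias of a
statistic is also standard; the closeness tester of \cite{DGKPP21} does so
with a different statistic. Our hard instance combines the common heavy
letters of \cite{BFRSW00}, chosen independently as in \cite{DK16}, with the
perturbation of \cite{Pan08}.

\paragraph{Gap-Hamming and correlation.}
Linear lower bounds for Gap-Hamming appear in \cite{CR12,Vid12,She12}, and
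for its exact version in \cite{RY22}. The statement we need,
Lemma~\ref{lem:coin}, is known. Hadar, Liu, Polyanskiy and Shayevitz
\cite{HLPS19} obtain it from a symmetric strong data-processing inequality,
and Girish, Sinha, Tal and Wu \cite{GSTW23} from martingales in Gaussian
space. We give a short direct proof, which borrows three ideas.
\begin{itemize}
\item Bounding the variance of a sum given the transcript is the approach of
\cite{BGW20} and of Sawettamalya and Yu \cite{SY26}. The latter prove a
general direct-sum theorem for this quantity and deduce Gap-Hamming from
disjointness; theirs is the closest argument to ours.
\item Revealing the two inputs in opposite orders comes from information
complexity \cite{BBCR10}.
\item Passing from the derivative at zero to a positive correlation follows
\cite{Agr20,GSTW23}.
\end{itemize}

\paragraph{Secure computation.}
We use the security definition of \cite{AMN19}. Like that paper, we rely on
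the oblivious table look-ups of Naor and Nissim \cite{NN01}.

\subsection{Our Techniques}

\paragraph{Communication-efficient protocols.}
Frequent letters have counts of large variance, which is why \cite{AMN19}
split them. The parties must then agree on a splitting that depends on their
data. The square root of a count has variance at most $1$ whatever the
frequency, and each party can compute it alone. For $t\le n$, the squared
distance between the two vectors of square roots consists of noise $O(t)$
and, in the far case, signal $\Omega(t^2\eps^2/n)$. A sketch of relative
accuracy about $t\eps^2/n$ detects the signal, and its size is
$O(n^2/(t^2\eps^4))$.

\paragraph{Lower bounds on communication.}
In our hard instance, the joint laws of a letter's two counts in the equal
and far cases differ by a matrix of \emph{rank one}. Correlating a pair of
random signs also makes a rank-one change. The parties can therefore turn
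correlated signs into the equal case, and independent signs into the far
case, with no error.

\paragraph{Securing the protocol.}
Each sketch coordinate depends on one party's samples and on a seed of
$O(\log n)$ bits. A party can thus tabulate it for all seeds, and OT reads
the table at a seed that neither party knows.

\section{Preliminaries}

\paragraph{Notation.}
The \emph{occurrence vector} $X$ of a sample records the number $X_i$ of
copies of each letter $i\in[n]$. We write $\sqrt X$ for its coordinatewise
square root, and $\|\cdot\|$ for the Euclidean norm. The notation $\tilde O$
hides factors $\polylog(nt)$, and $\tilde O_k$ also hides $\poly(k)$. An
\emph{$s$-bit protocol} may use public and private coins and always exchanges
at most $s$ bits, the last of which is its answer.

\begin{fact}[Efron--Stein; {\cite[Theorem 3.1]{BLM13}}]\label{fact:es}
Let $F$ be a bounded function of $r$ independent random variables, and let
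$F_j$ be any bounded function of all of them but the $j$-th. Then
$\Var F\le\sum_j\E(F-F_j)^2$.
\end{fact}

\paragraph{Random signs.}
Let $\HH=\{0,1\}^{4\lceil\log_2n\rceil}$. Cubic polynomials over a binary
field give vectors $\sigma_h\in\{\pm1\}^n$ whose coordinates are uniform and
four-wise independent when the \emph{seed} $h\in\HH$ is uniform. As in
\cite{AMS99}, expansion gives $\E\ip{\sigma_h}{u}^4\le3\|u\|^4$ and the
identity below. The inequality then follows by Cauchy--Schwarz. For all
$u,v\in\R^n$,
\begin{equation}\label{eq:ams}
\E\big[\ip{\sigma_h}{u}\ip{\sigma_h}{v}\big]=\ip uv,
\qquad
\E\big[\ip{\sigma_h}{u}^2\ip{\sigma_h}{v}^2\big]\le3\|u\|^2\|v\|^2 .
\end{equation}

\section{Closeness Testing: The Square-Root Protocol}

\subsection{Tool: square roots of occurrence vectors}

\begin{lemma}\label{lem:sqrt}
Let $X,Y$ be the occurrence vectors of $r$ samples from $a,b$ respectively.
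Then:
\begin{enumerate}
\item[(i)] $\Var\ip{w}{\sqrt X}\le\sum_iw_i^2\Pr[X_i>0]$ for every
$w\in\R^n$;
\item[(ii)] $\big\|\E\sqrt X-\E\sqrt Y\big\|^2\ge
\dfrac{r^2\|a-b\|_1^2}{4(n+2r)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Deleting one of the $X_i$ copies of letter $i$ changes $\ip w{\sqrt X}$
by $|w_i|(\sqrt{X_i}-\sqrt{X_i-1})\le|w_i|/\sqrt{X_i}$. The squares of these
changes, over all $r$ samples, sum to at most $\sum_{i:X_i>0}w_i^2$. Apply
Fact~\ref{fact:es}.

(ii) Let $g(p)=\E\sqrt{\Bin(r,p)}$ and $B\sim\Bin(r-1,p)$. Differentiating
and using Jensen's inequality,
\[
g'(p)=r\,\E\big[\sqrt{B+1}-\sqrt B\big]\ge\E\frac{r}{2\sqrt{B+1}}
\ge\frac r{2\sqrt{1+rp}} .
\]
Hence $r|a_i-b_i|\le2\sqrt{1+ra_i+rb_i}\;|g(a_i)-g(b_i)|$. Sum over $i$ and
apply Cauchy--Schwarz.
\end{proof}

\subsection{Trading samples for communication}

\begin{theorem}[Closeness, insecure]\label{thm:upper}
There is a constant $C$ such that, for $n>1$, $\eps\in(0,2]$ and $t\ge Ct_0$,
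the problem $\CT_{n,t,\eps}$ can be solved with
$O\big((\frac{n^2}{t^2\eps^4}+1)\log(nt)\big)$ bits of communication.
\end{theorem}

For the occurrence vector $X$ of $r$ samples, let $[X]_h$ be a multiple of
$1/(10r)$ within $1/(10r)$ of $\ip{\sigma_h}{\sqrt X}$, chosen by a fixed
rounding rule. Since $|\ip{\sigma_h}{\sqrt X}|\le r$, this number takes
$O(\log r)$ bits. Let $C_0=10^6$.

\medskip\noindent
\fbox{\parbox{0.97\textwidth}{
\textbf{Test$(r)$}\\
Alice's input: two blocks of $r$ samples from $a$, with occurrence vectors
$X,X'$.\\
Bob's input: two blocks of $r$ samples from $b$, with occurrence vectors
$Y,Y'$.
\begin{enumerate}
\item Set $m=\min(n,r)$, \ $\alpha=r\eps^2/n$, \ $\tau=\alpha m/12$, \
$\ell=\lceil C_0(1+\alpha^{-2})\rceil$.
\item Draw independent uniform seeds $h_1,\dots,h_\ell\in\HH$.
\item Compute $\tilde Z=\frac1\ell\sum_{j=1}^\ell
\big([X]_{h_j}-[Y]_{h_j}\big)\big([X']_{h_j}-[Y']_{h_j}\big)$.
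\item Output \same\ if $\tilde Z<\tau/2$, and \far\ otherwise.
\end{enumerate}
}}

\begin{claim}\label{cl:test}
If $r\ge C_0t_0$, and $a=b$ or $\|a-b\|_1\ge\eps$, then Test$(r)$ errs with
probability at most $0.04$.
\end{claim}

\begin{proof}
The assumption on $r$ gives
$\alpha^2m=\min(r^2\eps^4/n,\ r^3\eps^4/n^2)\ge C_0^2$. Thus
$\tau^2\ge C_0^2m/144$, and in particular $\tau\ge C_0/12$.

The vectors $U=\sqrt X-\sqrt Y$ and $U'=\sqrt{X'}-\sqrt{Y'}$ are independent
and identically distributed. Call their mean $d$ and their covariance matrix
$\Sigma$, and let $D=\|d\|^2$. If $a=b$ then $D=0$. If $\|a-b\|_1\ge\eps$ then
$D\ge\tau$, by Lemma~\ref{lem:sqrt}(ii) and $n+2r\le3nr/m$. A block contains
at most $m$ distinct letters, so Lemma~\ref{lem:sqrt}(i) gives
$\Sigma\preceq2I$ and $\tr\Sigma\le2m$. Therefore
\[
\E\|U\|^2\le D+2m,\qquad
\Var\ip U{U'}=2d^{\mathsf T}\Sigma d+\tr\Sigma^2\le4D+4m .
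\]

Let $Z=\frac1\ell\sum_j\ip{\sigma_{h_j}}U\ip{\sigma_{h_j}}{U'}$, which is
$\tilde Z$ without rounding. Each factor has magnitude at most $2r$, and
rounding moves it by at most $1/(5r)$, so $|Z-\tilde Z|\le1$. Conditioning on
$U,U'$ and using \eqref{eq:ams}, we get $\E Z=D$ and
\[
\Var Z\le4D+4m+3(D+2m)^2/\ell .
\]
With $M=\max(D,\tau)$ and $m=12\tau/\alpha$, this gives
\[
\frac{\Var Z}{M^2}\le\frac{48}{C_0}+\frac{576}{C_0^2}
+\frac{3(1+24/\alpha)^2}{\ell}\le\frac1{400}.
\]
By Chebyshev's inequality, $|Z-D|<M/4$ with probability at least $0.96$. In
that event $Z<\tau/4$ if $a=b$, and $Z>3\tau/4$ if $\|a-b\|_1\ge\eps$. Since
$\tau/4>1$, the output is correct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $C=4C_0$ and $r=\lfloor t/2\rfloor$. Alice draws the seeds and sends
them with her $2\ell$ numbers, and Bob finishes the test. This costs
$O(\ell\log(nt))$ bits.
\end{proof}

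\section{Closeness Testing: A Tight Lower Bound}

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that, for $1\le t\le cn$ and $0<\eps\le1/2$,
every two-way protocol for $\CT_{n,t,\eps}$ communicates
$\Omega(n^2/(t^2\eps^4))$ bits. The same holds if each party receives
$\Poi(t)$ samples.
\end{theorem}

For $t>cn$ and $\eps=1/2$ the bound $\Omega(n^2/t^2)$ is trivial, so in that
case it holds for every $t$.

Call $x,y\in\{\pm1\}^n$ \emph{$\rho$-correlated} if the pairs $(x_i,y_i)$ are
independent, each sign is uniform, and $\E x_iy_i=\rho$. We prove the next
lemma in Appendix~\ref{app:coin}.

\begin{lemma}\label{lem:coin}
Let $F(\rho)$ be the probability that a given $s$-bit protocol accepts
$\rho$-correlated inputs. Then $|F(\rho)-F(0)|\le4\rho\sqrt s$ for
$0\le\rho\le1/2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $C_1$ be a large constant, $c=1/(36C_1)$, and $\gamma=C_1t/n\le1/36$. We
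define two experiments, \same\ and \far. In both, each letter $i$
independently receives weights $(\lambda_i,\mu_i)$.
\begin{itemize}
\item With probability $\gamma$ the letter is \emph{heavy}, and
$\lambda_i=\mu_i=1$.
\item Otherwise it is \emph{light}, and $\lambda_i=\gamma(1+2\eps z_i)$ for a
uniform sign $z_i$. We set $\mu_i=\lambda_i$ in \same, and
$\mu_i=\gamma(1-2\eps z_i)$ in \far.
\end{itemize}
Given the weights, Alice receives independent counts $X_i\sim\Poi(\lambda_i)$
and Bob receives independent counts $Y_i\sim\Poi(\mu_i)$.

\paragraph{A tester distinguishes the experiments.}
Let $a=\lambda/\|\lambda\|_1$ and $b=\mu/\|\mu\|_1$. Each weight lies in
$[0,1]$ and has mean $\gamma(2-\gamma)$, hence variance at most $2\gamma$.
Also $n\ge\gamma n\ge C_1$. By Chebyshev's inequality, with probability
$1-O(1/C_1)$ both $\|\lambda\|_1$ and $\|\mu\|_1$ lie in
$[\frac32\gamma n,\frac52\gamma n]$, and there are at least $n/3$ light letters
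of each sign. Fix such weights. In \same\ we have $a=b$. In \far, assuming by
symmetry that $\|\lambda\|_1\ge\|\mu\|_1$,
\[
\|a-b\|_1=2\sum_i(b_i-a_i)^+\ge\frac2{\|\lambda\|_1}\sum_i(\mu_i-\lambda_i)^+
\ge\frac{4}{5\gamma n}\cdot\frac n3\cdot4\gamma\eps>\eps .
\]

Alice lists $X_i$ copies of each letter $i$ in random order. This list
consists of $\Poi(\|\lambda\|_1)$ independent samples from $a$. She gives its
first $N$ entries to the tester, where $N=t$ or $N\sim\Poi(t)$ as required,
padding arbitrarily if the list is too short. Padding has probability
$O(1/C_1)$, because the list has length at least $\gamma n$ by Chebyshev's
inequality, and $N\le\gamma n$ by Markov's, except with that probability. Bob
does the same. So an $s$-bit tester gives an $s$-bit protocol $\mathcal A$ on
inputs $(X,Y)$ whose acceptance probabilities in the two experiments differ by
at least $1/3-O(1/C_1)\ge1/4$.

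\paragraph{The experiments differ by rank one.}
Consider the mass functions $\nu=\Poi(1)$ and
$\pi_\pm=\Poi(\gamma(1\pm2\eps))$, and let $\Delta=\pi_+-\pi_-$. In each
experiment the pairs $(X_i,Y_i)$ are i.i.d., with respective laws
\begin{align}
P_{\far}&=\gamma\,\nu\otimes\nu
+\tfrac{1-\gamma}2(\pi_+\otimes\pi_-+\pi_-\otimes\pi_+),\notag\\
P_{\same}&=\gamma\,\nu\otimes\nu
+\tfrac{1-\gamma}2(\pi_+\otimes\pi_++\pi_-\otimes\pi_-)
\;=\;P_{\far}+\tfrac{1-\gamma}2\,\Delta\otimes\Delta .\label{eq:rank}
\end{align}
For $0\le u\le1/2$, the derivative of $e^{-u}u^j/j!$ in $u$ is
$e^{-u}(ju^{j-1}-u^j)/j!$, which has magnitude at most $1/j!=e\,\nu(j)$. Hence
$|\Delta|\le\beta\nu$ pointwise, where $\beta=12\gamma\eps$. Since $\Delta$
sums to zero, $\nu_\pm=\nu\pm\Delta/\beta$ are probability distributions.

\paragraph{The reduction.}
Given $\rho$-correlated $x,y$, the parties treat each letter $i$
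independently, choosing between two options with a public coin.
\begin{itemize}
\item With probability $\gamma$, they privately draw $X_i\sim\nu_{x_i}$ and
$Y_i\sim\nu_{y_i}$.
\item Otherwise they take a public uniform sign $z$, and privately draw
$X_i\sim\pi_z$ and $Y_i\sim\pi_{-z}$.
\end{itemize}
As $\E[\nu_{x_i}\otimes\nu_{y_i}]=\nu\otimes\nu+\rho\beta^{-2}\Delta\otimes\Delta$,
the pairs $(X_i,Y_i)$ are i.i.d.\ with law
$P_{\far}+\gamma\rho\beta^{-2}\Delta\otimes\Delta$. This is $P_{\far}$ when
$\rho=0$. By \eqref{eq:rank}, it is $P_{\same}$ when
\[
\rho=\frac{(1-\gamma)\beta^2}{2\gamma}=72(1-\gamma)\gamma\eps^2\le\frac12 .
\]
The parties now run $\mathcal A$ on $(X,Y)$. Lemma~\ref{lem:coin} gives
$1/4\le4\rho\sqrt s$ for this $\rho=O(t\eps^2/n)$, which proves the theorem.
\end{proof}

\section{Closeness Testing: The Secure Protocol}

\subsection{Cryptographic tools and the definition of security}

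As in \cite{AMN19}, the parties are semi-honest. The \emph{OT assumption} is
that 1-out-of-$N$ oblivious transfer of a bit can be done with
$\poly(k,\log N)$ communication. Words are transferred bit by bit. We use two
standard results \cite{GMW87,Can00,Gol04}. First, given OT, a Boolean circuit
of size $G$ can be evaluated securely with $G\cdot\poly(k)$ communication.
Second, a protocol that is secure with ideal subroutines stays secure when
they are replaced, one after another, by secure implementations.

\begin{definition}[{\cite[Section 5.2]{AMN19}}]
A protocol for $\CT_{n,t,\eps}$ is a \emph{secure distribution testing
protocol} if there is a possibly randomized one-bit function $f$ of the
parties' samples with the following properties.

\paragraph{Correctness:} if $a=b$ or $\|a-b\|_1\ge\eps$, then $f$ gives the
right answer except with probability negligible in $k$.

\paragraph{Security:} on all inputs, the protocol securely computes $f$. That
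is, each party's view, jointly with the output, can be efficiently simulated
from that party's input and the value of $f$.
\end{definition}

\subsection{Protocol and analysis}

\begin{theorem}[Closeness, secure]\label{thm:secure}
There is a constant $C$ such that the following holds under the OT assumption.
For $k>1$, $n>1$, $\eps\in(0,2)$ and $t\ge Ck\,t_0$, the problem
$\CT_{n,t,\eps}$ has a secure distribution testing protocol with communication
$\tilde O_k\big(\frac{n^2}{t^2\eps^4}+1\big)$. The parties run in time
$\poly(n,t,k)$.
\end{theorem}

Take $C=4C_0$ and $r=\lfloor t/(2k)\rfloor\ge C_0t_0$. Let $f$ be the majority
answer of $k$ runs of Test$(r)$, on disjoint blocks of samples and with
independent seeds.

\medskip\noindent
\fbox{\parbox{0.97\textwidth}{
\textbf{Secure protocol for $\CT$}
\begin{enumerate}
\item For each of its $2k$ blocks, with occurrence vector $X$, a party prepares
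the table $T(h)=[X]_h$, $h\in\HH$.
\item For each of the $k\ell$ seeds, Alice picks a uniform $h_A\in\HH$ and Bob
picks a uniform $h_B\in\HH$. The seed is $h=h_A\oplus h_B$.
\item For each value $T(h)$ that $f$ needs from a table of Alice, she picks a
fresh uniform mask $R$ and offers the table $v\mapsto T(h_A\oplus v)\oplus R$.
Bob retrieves entry $h_B$ by OT, so they hold XOR shares of $T(h)$. Bob's
tables are read symmetrically.
\item They securely evaluate a circuit that combines the shares, performs steps
3 and 4 of each test, and outputs the majority.
\end{enumerate}
}}

\begin{proof}[Proof of Theorem~\ref{thm:secure}]
By Claim~\ref{cl:test}, $f$ errs with probability at most
$2^k(0.04)^{k/2}=0.4^k$ when the promise holds.

For security, fix any inputs and treat the OTs and the circuit evaluation as
ideal. The output is $f$, evaluated with the seeds $h_A\oplus h_B$. Besides her
input and this output, Alice sees her strings $h_A$, her own masks, and the
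words she retrieves, each hidden by a fresh mask of Bob. All these strings are
uniform, independent of one another, and jointly independent of the seeds. They
are therefore independent of the output. A simulator that appends uniform
strings to her input and the value of $f$ is thus perfect. The same holds for
Bob, and composition gives security of the actual protocol.

There are $4k\ell$ look-ups, in tables of $|\HH|\le16n^4$ words of $O(\log t)$
bits. The circuit does integer arithmetic and has size $k\ell\polylog(nt)$.
Since $\ell=O(1+k^2n^2/(t^2\eps^4))$, the communication bound follows. The
running time is polynomial because the tables have polynomial size and
$\ell=O(n)$, the latter by $\alpha^2m\ge C_0^2$.
\end{proof}

\appendix

\section{Lower bound for detecting correlation with two-way protocols}
\label{app:coin}

We first bound the derivative of the polynomial $F$ at zero.

\begin{claim}\label{cl:deriv}
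Every $s$-bit protocol satisfies $|F'(0)|\le\sqrt{3s}$.
\end{claim}

\begin{proof}
By averaging over the coins, we may assume that the protocol is deterministic.
Let $x,y$ be independent and uniform, let $\Pi$ be the transcript, and let
$A\in\{0,1\}$ be the answer, which is a function of $\Pi$. Since
$F(\rho)=\E[A\prod_i(1+\rho x_iy_i)]$, we have $F'(0)=\E[AS]$, where
$S=\sum_ix_iy_i$. We will approximate $S$ by a variable $T$ that has mean zero
given $\Pi$.

Reveal $x$ from left to right and $y$ from right to left, and set
\[
u_i=\E[x_i\mid\Pi,x_{<i}],\quad v_i=\E[y_i\mid\Pi,y_{>i}],\quad
\xi_i=x_i-u_i,\quad\eta_i=y_i-v_i,\quad T=\sum_i\xi_i\eta_i .
\]
Write $\E_\Pi$ for expectation given $\Pi$. The inputs that produce a given
transcript form a rectangle, so $x$ and $y$ are independent given $\Pi$. Under
$\E_\Pi$, the variable $\xi_i$ is orthogonal to every function of $x_{<i}$, and
$\eta_i$ to every function of $y_{>i}$. Thus $\E_\Pi T=0$. Moreover, for
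$j\ne i$,
\[
\E_\Pi[\xi_i\eta_i\,x_jy_j]=\E_\Pi[\xi_ix_j]\;\E_\Pi[\eta_iy_j]=0,
\]
because the first factor vanishes if $j<i$ and the second if $j>i$. In the same
way $\E_\Pi[\xi_i\eta_i\,\xi_j\eta_j]=0$. For the diagonal terms,
$\E_\Pi[\xi_ix_i]=\E_\Pi\xi_i^2=1-\E_\Pi u_i^2$, and likewise for $\eta_i$.
Hence
\[
\E_\Pi[ST]=\E_\Pi T^2=\sum_i(1-\E_\Pi u_i^2)(1-\E_\Pi v_i^2)
\ge n-\sum_i\E_\Pi[u_i^2+v_i^2].
\]
Since $\E S^2=n$, it follows that
$\E(S-T)^2=n-\E T^2\le\sum_i\E[u_i^2+v_i^2]$.

By Pinsker's inequality, a random sign of mean $u$ has entropy at most
$1-u^2/(2\ln2)$ bits. The chain rule then gives
\[
n-s\le H(x\mid\Pi)=\sum_iH(x_i\mid\Pi,x_{<i})
\le n-\frac1{2\ln2}\sum_i\E u_i^2 .
\]
So $\sum_i\E u_i^2\le(2\ln2)s$, and symmetrically for the $v_i$. Thus
$\E(S-T)^2\le3s$. Finally $\E[AT]=0$, so
$|F'(0)|=|\E[A(S-T)]|\le\sqrt{3s}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coin}]
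Fix $\theta\in[0,1/2]$. Before running the protocol, let the parties use public
coins to overwrite each pair $(x_i,y_i)$, independently with probability
$\theta$, by two copies of a uniform sign. The result is an $s$-bit protocol
that accepts $\rho$-correlated inputs with probability
$F(\theta+(1-\theta)\rho)$. Claim~\ref{cl:deriv}, applied to it, gives
$(1-\theta)|F'(\theta)|\le\sqrt{3s}$. Hence $|F'|\le4\sqrt s$ on $[0,1/2]$, and
the lemma follows by integration.
\end{proof}

\end{document}
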